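\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\vth}{\vartheta}
\newcommand{\mC}{\mathbb C}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\ox}{\otimes}
\newcommand{\RB}{R^{\rm B}}
\newcommand{\pf}[1]{\par\medskip\noindent\underline{\em #1}:\par\smallskip}
\newcommand{\topic}[1]{\par\medskip\noindent{\bf #1}}

\begin{document}

\begin{center}
{\LARGE A short proof of associative Yang-Baxter equation\\[3mm]
for the semi-dynamical $R$-matrix}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Sechin and Zotov proved that the Arutyunov-Chekhov-Frolov (ACF) $R$-matrix
obeys a shifted associative Yang-Baxter equation and a related cubic identity.
We give a short proof of their theorem, which is the same in the rational,
trigonometric and elliptic cases and uses only the classical identities for
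the Kronecker function. The key observation is that the ACF $R$-matrix acts on
a product of two vectors of Kronecker functions as the two-term operator of
Shibukawa and Ueno. The associative equation then reduces to the cyclic sum of
one four-term expression. The same observation gives a direct proof of the
second theorem of Sechin and Zotov, which relates the ACF and the
Baxter-Belavin $R$-matrices.
\end{abstract}

{\small\tableofcontents}

\section{Introduction and summary}

We first recall the $R$-matrices and the earlier results we need to refer to.
Then we state the theorems and the relation on which their proofs rest.

The functions $\vth$, $\phi$, $E_1$, $\wp$ are defined in the Appendix. We
write $z_{ab}=z_a-z_b$, and similarly for other variables. The standard bases
of $\mC^N$ and ${\rm Mat}(N,\mC)$ are $\{e_i\}$ and $\{E_{ij}\}$. All
identities are between meromorphic functions, so the parameters may be taken
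generic.

\subsection{Brief review}

\noindent{\bf Semi-dynamical $R$-matrix.} In quantizing the
Ruijsenaars-Schneider model, Arutyunov, Chekhov and Frolov \cite{ACF} found an
$R$-matrix with dynamical parameters $u_1,\dots,u_N$ whose Yang-Baxter
equation shifts only the spectral parameters. In the normalization of
\cite{SZ} it is
\begin{equation}\label{acf}
\begin{split}
R^\hbar_{12}(z_1,z_2)=\sum_{i\neq j}\Big(
 &E_{ii}\ox E_{jj}\,\phi(\hbar,u_{ji})+E_{ij}\ox E_{ji}\,\phi(z_{12},u_{ji})\\
 &-E_{ij}\ox E_{jj}\,\phi(z_1+\hbar,u_{ji})+E_{ii}\ox E_{ji}\,\phi(z_2,u_{ij})\Big)
 +\varrho\sum_i E_{ii}\ox E_{ii}\,,
\end{split}
\end{equation}
where $\varrho=E_1(\hbar)+E_1(z_{12})-E_1(z_1+\hbar)+E_1(z_2)$. The same paper
connects it with Felder's $R$-matrix by a twist $\bar R$, given by
\begin{equation}\label{twist}
\begin{split}
\frac{\vth'(0)}{\vth(\hbar)}\,\bar R_{12}(\hbar,z|\,u)=
 &\sum_{i\neq k}\Big(E_{ii}\,\phi(\hbar,u_{ki})-E_{ik}\,\phi(z+\hbar,u_{ki})\Big)\ox E_{kk}\\
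 &-\phi(z+\hbar,-\hbar)\sum_k E_{kk}\ox E_{kk}\,.
\end{split}
\end{equation}

\topic{Baxter-Belavin $R$-matrix and associative Yang-Baxter equation.} The
non-dynamical elliptic $R$-matrix \cite{BB} is
\begin{equation}\label{bb}
\RB_{12}(\hbar,z)=\frac1N\sum_{\alpha_1,\alpha_2=0}^{N-1}
\varphi^\hbar_\alpha(z)\,T_\alpha\ox T_{-\alpha}\,,\qquad
\varphi^\hbar_\alpha(z)=e^{2\pi\imath\alpha_2z/N}\,
\phi\Big(z,\frac{\hbar+\alpha_1+\alpha_2\tau}{N}\Big)\,,
\end{equation}
with $T_\alpha$ from (\ref{T}). Polishchuk \cite{Pol} showed that it solves
$$
R^\hbar_{12}R^\eta_{23}=R^\eta_{13}R^{\hbar-\eta}_{12}+R^{\eta-\hbar}_{23}R^\hbar_{13}\,,
$$
a version with parameters of the quadratic relation of \cite{FK,Ag}. One
passes from (\ref{bb}) to dynamical $R$-matrices by means of the IRF-Vertex
matrix \cite{JMO}:
\begin{equation}\label{g}
g_{ij}(z,u)=\frac{\Theta_i\big(z+Nu_j-\sum_m u_m\big)}{\prod_{k\neq j}\vth(u_{kj})}\,,\qquad
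\Theta_i(w)=\theta\begin{bmatrix}1/2-i/N\\ N/2\end{bmatrix}(w|\,N\tau)\,.
\end{equation}

\topic{Shibukawa-Ueno operator.} The quantum Yang-Baxter equation also has a
solution acting on functions of two variables \cite{SU}:
\begin{equation}\label{su}
F(x,y)\ \longmapsto\ \phi(\hbar,y-x)\,F(x,y)+\phi(z,x-y)\,F(y,x)\,.
\end{equation}
Felder and Pasquier \cite{FP} observed that it maps a product of two spaces of
theta functions of order $N$ to another such product, with multipliers shifted
by $\pm\hbar$, and they recovered (\ref{bb}) in this way. Shibukawa \cite{Sh}
derived the IRF-Vertex correspondence from it by evaluating functions at the
dynamical parameters. The operator (\ref{su}) is known to be unitary and
skew-symmetric and to obey the associative equation, see \cite{MMZ}. Related
elliptic representations of the Fomin-Kirillov relations are studied in
\cite{KM}.

\subsection{Summary}

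Our aim is a simple proof of the main result of \cite{SZ}.

\begin{theor}[Sechin, Zotov]\label{th1}
In the rational, trigonometric and elliptic cases the matrix (\ref{acf}) obeys
\begin{equation}\label{aybe}
\begin{split}
R^\hbar_{12}(z_1+\eta,z_2+\eta)\,R^\eta_{23}(z_2+\hbar,z_3+\hbar)
 ={}&R^\eta_{13}(z_1+\hbar,z_3+\hbar)\,R^{\hbar-\eta}_{12}(z_1+\eta,z_2+\eta)\\
 &+R^{\eta-\hbar}_{23}(z_2+\hbar,z_3+\hbar)\,R^\hbar_{13}(z_1+\eta,z_3+\eta)
\end{split}
\end{equation}
and
\begin{equation}\label{cubic}
\begin{split}
&R^\eta_{12}(z_1,z_2)\,R^\hbar_{13}(z_1-\hbar,z_3-\hbar)\,R^\eta_{23}(z_2,z_3)\\
&\qquad-R^\hbar_{23}(z_2-\hbar,z_3-\hbar)\,R^\eta_{13}(z_1,z_3)\,R^\hbar_{12}(z_1-\hbar,z_2-\hbar)\\
&\qquad\qquad=\big(\wp(\eta)-\wp(\hbar)\big)\,R^{\hbar+\eta}_{13}(z_1-\hbar,z_3-\hbar)\,.
\end{split}
\end{equation}
\end{theor}

We also reprove the second theorem of \cite{SZ}, whose first formula had been
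predicted by Avan and Rollet \cite{AR}.\footnote{In the arXiv text of
\cite{SZ} the lower characteristic in (\ref{g}) is $1/2$, which replaces
$g(z,u)$ by $g(z-\frac{N-1}{2},u)$. For odd $N$ this is left multiplication by
$(-Q)^{(N-1)/2}$, see (\ref{Theta}). It does not affect Theorem \ref{th2},
because $Q\ox Q$ commutes with $\RB$. For even $N$ one has to use $N/2$, as in
\cite{Sh}: if (\ref{gauge}) held for both choices, then (\ref{acf}) would be
invariant under $z_{1,2}\to z_{1,2}+1/2$, whereas it has a pole at $z_2=0$ and
none at $z_2=1/2$.}

\begin{theor}[Sechin, Zotov]\label{th2}
In the elliptic case
\begin{equation}\label{gauge}
\RB_{12}(\hbar,z_{12})=g_1(z_1+\hbar,u)\,g_2(z_2,u)\,R^\hbar_{12}(z_1,z_2)\,
g_2^{-1}(z_2+\hbar,u)\,g_1^{-1}(z_1,u)\,,
\end{equation}
\begin{equation}\label{gtwist}
\bar R_{12}(\hbar,z|\,u)=g_1^{-1}(z+\hbar,u+\hbar^{(2)})\,g_1(z,u)\,,
\end{equation}
where $g_1=g\ox1$, $g_2=1\ox g$ and
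$g_1(z,u+\hbar^{(2)})=\sum_k g(z,u+\hbar e_k)\ox E_{kk}$.
\end{theor}

There are two proofs of (\ref{aybe}) in \cite{SZ}. One checks more than forty
types of tensor components. The other transports Polishchuk's theorem along
(\ref{gauge}), which is itself deduced from the IRF-Vertex correspondence, the
twist relation of \cite{ACF} and Hasegawa's factorization formula \cite{Has}.
To pass from (\ref{aybe}) to (\ref{cubic}), unitarity and skew-symmetry are
taken from \cite{ACF}. The later paper \cite{AZ}, which treats the rational
analogue of (\ref{gauge}), refers to \cite{SZ} for (\ref{aybe}).

We use none of these results. Their place is taken by one relation for the
vector
\begin{equation}\label{Phi}
\Phi(z,x)=\Phi(z,x|\,u)=\sum_{i=1}^N\phi(z,x-u_i)\,e_i\,,\qquad
\mathop{\rm Res}_{x=u_i}\Phi(z,x)=e_i\,.
\end{equation}

\begin{lemma}[exchange relation]\label{lem}
In all three cases
\begin{equation}\label{key}
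\begin{split}
R^\hbar_{12}(z_1,z_2)\,\Phi(z_1,x)\ox\Phi(z_2+\hbar,y)
={}&\phi(\hbar,y-x)\,\Phi(z_1+\hbar,x)\ox\Phi(z_2,y)\\
&+\phi(z_{12},x-y)\,\Phi(z_1+\hbar,y)\ox\Phi(z_2,x)\,.
\end{split}
\end{equation}
\end{lemma}

In other words, (\ref{acf}) is the transposed matrix of the operator
(\ref{su}) in bases of Kronecker functions. The dynamical parameters only fix
the bases and do not enter the two coefficients in (\ref{key}). For this
reason, once the Lemma is proved, no matrix indices occur in the proof of
Theorem \ref{th1}.

We have not met (\ref{key}) in the literature. The idea of restricting
(\ref{su}) to finite-dimensional spaces belongs to \cite{SU,FP,Sh}. For
constant $R$-matrices a comparable change of basis connects the ``rime'' and
the Cremmer-Gervais solutions \cite{OP}.

Section \ref{s2} contains the whole proof of Theorem \ref{th1}. Theorem
\ref{th2} is proved in Section \ref{s3}.

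\section{Exchange relation and associative YB equation}\label{s2}

\pf{Proof of Lemma \ref{lem}}
We expand the r.h.s.\ of (\ref{key}) in partial fractions, first in $y$ and
then in $x$. Its $e_i\ox e_j$ component is $G(u_i,u_j)$, where
\begin{align*}
G(p,q)={}&\phi(z_1+\hbar,x-p)\,\big[\phi(\hbar,y-x)\,\phi(z_2,y-q)\big]\\
&-\phi(z_2,x-q)\,\big[\phi(z_{21},y-x)\,\phi(z_1+\hbar,y-p)\big]\,.
\end{align*}
Apply the Fay identity (\ref{fay}) with $t=y$ to both brackets. The two terms
containing $\phi(z_2+\hbar,y-x)$ cancel, and we are left with
\begin{align*}
G(p,q)={}&\big[\phi(z_{12},x-p)\,\phi(z_2,x-q)\big]\,\phi(z_2+\hbar,y-p)\\
&-\big[\phi(z_1+\hbar,x-p)\,\phi(-\hbar,x-q)\big]\,\phi(z_2+\hbar,y-q)\,.
\end{align*}
Now apply (\ref{fay}) with $t=x$. In terms of
$f(p,q)=\phi(z_1,x-p)\,\phi(z_2+\hbar,y-q)$ the result is
\begin{equation}\label{four}
\begin{split}
G(p,q)={}&\phi(\hbar,q-p)\,f(p,q)+\phi(z_{12},q-p)\,f(q,p)\\
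&-\phi(z_1+\hbar,q-p)\,f(q,q)+\phi(z_2,p-q)\,f(p,p)\,.
\end{split}
\end{equation}
For $p=u_i$, $q=u_j$ with $i\ne j$ this is, term by term, the $e_i\ox e_j$
component of the l.h.s.\ of (\ref{key}).

For $i=j$ let $q\to p$ and use the expansion in (\ref{basic}). The polar parts
of the four coefficients contribute $(f(p,q)+f(q,p)-f(q,q)-f(p,p))/(q-p)$,
which tends to zero. Their constant terms add up to $\varrho$. Hence
$G(p,p)=\varrho f(p,p)$, as required. $\blacksquare$

\pf{Proof of associative equation (\ref{aybe})}
To keep track of the shifts, attach a parameter $c_a$ to the $a$-th tensor
factor, in the spirit of the four-parameter form of the associative equation
\cite{Pol,ORS}. For $c=(c_1,c_2,c_3)$ and $x=(x_1,x_2,x_3)$ put
\begin{equation}\label{r}
r_{ab}(c)=R^{\,c_b-c_a}_{ab}(z_a+c_a,z_b+c_a)\,,\qquad
\Psi_c(x)=\bigotimes_{a=1}^3\Phi(z_a+c_a,x_a)\,.
\end{equation}
Let $s_{ab}$ swap the $a$-th and the $b$-th entries of a triple. Then
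(\ref{key}) reads
\begin{equation}\label{rule}
r_{ab}(c)\,\Psi_c(x)=\phi(z_{ab},x_{ab})\,\Psi_{s_{ab}c}(s_{ab}x)
-\phi(c_{ab},x_{ab})\,\Psi_{s_{ab}c}(x)\,.
\end{equation}
The residues of $\Psi_c(x)$ in $x_1,x_2,x_3$ give all the basis vectors
$e_i\ox e_j\ox e_k$. So it suffices to test a matrix identity on $\Psi_c(x)$.
For example, the r.h.s.\ of (\ref{rule}) changes sign under
$a\leftrightarrow b$, and therefore $r_{ba}(c)=-r_{ab}(c)$.

Denote $c'=(c_3,c_1,c_2)$ and $x'=(x_3,x_1,x_2)$. Using (\ref{rule}) twice we
get
\begin{equation}\label{prod}
\begin{split}
&r_{12}(s_{23}c)\,r_{23}(c)\,\Psi_c(x)\\
&\quad=\phi(z_{12},x_{13})\phi(z_{23},x_{23})\,\Psi_{c'}(x')
 +\phi(c_{13},x_{12})\phi(c_{23},x_{23})\,\Psi_{c'}(x)\\
&\qquad+\phi(z_{23},x_{23})\phi(c_{31},x_{31})\,\Psi_{c'}(s_{23}x)
 -\phi(z_{12},x_{12})\phi(c_{23},x_{23})\,\Psi_{c'}(s_{12}x)\,.
\end{split}
\end{equation}
The same formula holds after the cyclic relabelling $1\to2\to3\to1$, with the
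same $c'$ and $x'$, because $s_{12}s_{23}=s_{23}s_{31}=s_{31}s_{12}$. Add the
three cyclic versions. The last line drops out, since its first product is the
cyclic image of its second one. The coefficients of $\Psi_{c'}(x')$ and
$\Psi_{c'}(x)$ add up to zero by the Fay identity (\ref{cyc}), with
$(v,w)=(x,z)$ and $(v,w)=(c,x)$ respectively. In view of $r_{31}=-r_{13}$ we
obtain
\begin{equation}\label{three}
r_{12}(s_{23}c)\,r_{23}(c)=r_{13}(s_{12}c)\,r_{12}(c)+r_{23}(s_{13}c)\,r_{13}(c)\,.
\end{equation}
At $c=(\eta,\hbar,\hbar+\eta)$ this is (\ref{aybe}). $\blacksquare$

\pf{Proof of cubic identity (\ref{cubic})}
Apply (\ref{rule}) twice to one pair of indices. The terms with
$\Psi_c(s_{ab}x)$ cancel, and (\ref{wp}) gives the unitarity:
\begin{equation}\label{unit}
\begin{split}
r_{ab}(s_{ab}c)\,r_{ab}(c)
&=\phi(z_{ab},x_{ab})\phi(z_{ab},x_{ba})+\phi(c_{ab},x_{ab})\phi(c_{ba},x_{ab})\\
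&=\wp(z_{ab})-\wp(c_{ab})\,.
\end{split}
\end{equation}
What remains is the usual passage from quadratic to cubic relations
\cite{FK,LOZ,SZ}. On functions of $c$ define the operators
$(\sigma_{ab}F)(c)=F(s_{ab}c)$ and $\hat r_{ab}=\sigma_{ab}\,r_{ab}(c)$. Then
(\ref{three}), the same equation with $2\leftrightarrow3$, and (\ref{unit})
become
$$
\hat r_{12}\hat r_{23}=\hat r_{13}\hat r_{12}+\hat r_{23}\hat r_{13}\,,\qquad
\hat r_{23}\hat r_{12}=\hat r_{12}\hat r_{13}+\hat r_{13}\hat r_{23}\,,\qquad
\hat r_{23}^{\,2}=\wp(z_{23})-\wp(c_{23})\,.
$$
The first two relations give two expressions for
$\hat r_{23}\hat r_{12}\hat r_{23}$. Equating them, we find
$$
\hat r_{12}\hat r_{13}\hat r_{23}-\hat r_{23}\hat r_{13}\hat r_{12}
=[\hat r_{23}^{\,2},\hat r_{13}]=\hat r_{13}\,\big(\wp(c_{23})-\wp(c_{12})\big)\,.
$$
Move all $\sigma$'s to the left. In each term their product is $\sigma_{13}$,
and after cancelling it
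\begin{multline*}
r_{12}(c_2,c_3,c_1)\,r_{13}(c_1,c_3,c_2)\,r_{23}(c)
-r_{23}(c_3,c_1,c_2)\,r_{13}(c_2,c_1,c_3)\,r_{12}(c)\\
=\big(\wp(c_{23})-\wp(c_{12})\big)\,r_{13}(c)\,.
\end{multline*}
At $c=(-\hbar,0,\eta)$ this is (\ref{cubic}). Theorem \ref{th1} is proved.
$\blacksquare$

\medskip
\noindent{\em Remark:} The semi-dynamical Yang-Baxter equation of \cite{ACF}
is the case $\eta=\hbar$ of (\ref{cubic}), so it has been proved along the
way.

\section{IRF-Vertex relation as a change of basis}\label{s3}

In this Section $\vth$ is elliptic and $\Gamma=\mZ+\tau\mZ$. Let $\Theta(w)$
be the column with entries $\Theta_i(w)$ from (\ref{g}). The series
(\ref{theta}) gives
\begin{equation}\label{Theta}
\Theta(w+1)=-Q^{-1}\Theta(w)\,,\qquad
\Theta(w+\tau)=\chi(w)\,\Lambda^{-1}\Theta(w)\,,\qquad
\chi(w)=-e^{-\pi\imath(\tau+2w)/N}\,.
\end{equation}
The entries of $\Theta$ are linearly independent, being eigenfunctions of
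$w\to w+1$ with distinct eigenvalues. The matrix $g$ converts $\Phi$ into
$\Theta$:
\begin{equation}\label{interp}
g(z,u)\,\Phi(z,x|\,u)=-\vth'(0)\,
\frac{\Theta\big(z+Nx-\sum_m u_m\big)}{\prod_m\vth(u_m-x)}\,.
\end{equation}
Indeed, both sides have multipliers $1$ and $e^{-2\pi\imath z}$ under
$x\to x+1$ and $x\to x+\tau$. Their only poles modulo $\Gamma$ are simple
poles at $x=u_j$, and on both sides the residue is the $j$-th column of $g$.
So the difference vanishes by (\ref{liouv}). The entries of the r.h.s.\ are
linearly independent functions of $x$, hence $g(z,u)$ is invertible for
$z\notin\Gamma$.

\pf{Proof of (\ref{gtwist})}
Fix $k$ and put $u'=u+\hbar e_k$. The substitution $(z,u)\to(z+\hbar,u')$
preserves the numerator in (\ref{interp}) and changes one factor of the
denominator. Therefore
$$
\frac{\vth'(0)}{\vth(\hbar)}\,g^{-1}(z+\hbar,u')\,g(z,u)\,\Phi(z,x|\,u)
=\phi(\hbar,u_k-x)\,\Phi(z+\hbar,x|\,u')\,.
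$$
The $j$-th column of the matrix on the left is the residue at $x=u_j$. For
$j\neq k$ it equals $\phi(\hbar,u_{kj})\,e_j$, and for $j=k$ it equals
$$
-\sum_{i\neq k}\phi(z+\hbar,u_{ki})\,e_i-\phi(z+\hbar,-\hbar)\,e_k\,.
$$
These are the columns of the matrix standing in front of $\ox E_{kk}$ in
(\ref{twist}). $\blacksquare$

\pf{Proof of (\ref{gauge})}
Denote the r.h.s.\ of (\ref{gauge}) by $M(z_1)$, the other parameters being
fixed. Multiply (\ref{key}) by $g_1(z_1+\hbar,u)\,g_2(z_2,u)$ and use
(\ref{interp}). The scalar factor is symmetric in $x,y$ and cancels. After
shifting $x$ and $y$ by $\sum_m u_m/N$ we have
\begin{equation}\label{M}
\begin{split}
&M(z_1)\,\Theta(z_1+Nx)\ox\Theta(z_2+\hbar+Ny)\\
&\qquad=\phi(\hbar,y-x)\,\Theta(z_1+\hbar+Nx)\ox\Theta(z_2+Ny)\\
&\qquad\quad+\phi(z_{12},x-y)\,\Theta(z_1+\hbar+Ny)\ox\Theta(z_2+Nx)\,.
\end{split}
\end{equation}
Up to conventions this is the Felder-Pasquier description of $\RB$ \cite{FP}.
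For completeness we identify $M$ by its poles and multipliers, following the
method of \cite{BB,Sh}.

For {\em every} value of $z_1$ the vectors on which $M$ acts in (\ref{M}) span
$\mC^N\ox\mC^N$. Choose $N^2$ pairs $(x,y)$ with $x-y\notin\Gamma$ that give a
basis. They give a basis for nearby $z_1$ as well. Hence the only
singularities of $M$ are simple poles at $z_1\in z_2+\Gamma$. Taking the
residue of (\ref{M}) at $z_1=z_2$, we see that the residue of $M$ is the
permutation $P_{12}$.

Under $z_1\to z_1+1$ all three vectors in (\ref{M}) are multiplied by
$-Q_1^{-1}$. Under $z_1\to z_1+\tau$ the vector on the left is multiplied by
$\chi(z_1+Nx)\Lambda_1^{-1}$, and both terms on the right by
$\chi(z_1+\hbar+Nx)\Lambda_1^{-1}$. Thus
$$
M(z_1+1)=Q_1^{-1}M(z_1)\,Q_1\,,\qquad
M(z_1+\tau)=e^{-2\pi\imath\hbar/N}\Lambda_1^{-1}M(z_1)\,\Lambda_1\,.
$$
Write $M=\sum_\alpha T_\alpha\ox M_\alpha(z_1)$. By (\ref{TT}) the coefficient
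$M_\alpha$ has multipliers $e^{2\pi\imath\alpha_2/N}$ and
$e^{-2\pi\imath(\hbar+\alpha_1)/N}$, and its residue at $z_1=z_2$ is
$T_{-\alpha}/N$. The function $\varphi^\hbar_\alpha(z_{12})\,T_{-\alpha}/N$
has the same poles, multipliers and residue. Since $\hbar\notin\Gamma$, the
two coincide by (\ref{liouv}). This proves Theorem \ref{th2}. $\blacksquare$

\section{Appendix: elliptic functions}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

Here we list the classical facts used above, see \cite{Fay}. For
${\rm Im}\,\tau>0$ let
\begin{equation}\label{theta}
\theta\begin{bmatrix}a\\ b\end{bmatrix}(z|\,\tau)
=\sum_{n\in\mZ+a}\exp\big(\pi\imath n^2\tau+2\pi\imath n(z+b)\big)\,.
\end{equation}
In the rational, trigonometric and elliptic cases respectively, $\vth(z)$
stands for $z$, $\sinh z$ and the series (\ref{theta}) with $a=b=1/2$, while
$\wp(z)$ stands for $1/z^2$, $1/\sinh^2z$ and the Weierstrass function. The
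Kronecker and the first Eisenstein functions are
$$
\phi(\lambda,t)=\frac{\vth'(0)\,\vth(\lambda+t)}{\vth(\lambda)\,\vth(t)}\,,\qquad
E_1(\lambda)=\frac{\vth'(\lambda)}{\vth(\lambda)}\,.
$$
In all three cases
\begin{equation}\label{basic}
\phi(\lambda,t)=\phi(t,\lambda)=-\phi(-\lambda,-t)\,,\qquad
\phi(\lambda,t)=\frac1t+E_1(\lambda)+O(t)\,,
\end{equation}
\begin{equation}\label{wp}
\phi(\lambda,t)\,\phi(\lambda,-t)=\wp(\lambda)-\wp(t)\,,
\end{equation}
and the Fay identity holds. We write it as a partial fraction expansion in
$t$:
\begin{equation}\label{fay}
\phi(\lambda,t-p)\,\phi(\mu,t-q)=
\phi(\mu,p-q)\,\phi(\lambda+\mu,t-p)+\phi(\lambda,q-p)\,\phi(\lambda+\mu,t-q)\,.
\end{equation}
For $\lambda=w_{12}$, $\mu=w_{23}$, $t-p=v_{13}$, $t-q=v_{23}$ it takes the
cyclic form
\begin{equation}\label{cyc}
\phi(v_{13},w_{12})\phi(v_{23},w_{23})+\phi(v_{21},w_{23})\phi(v_{31},w_{31})
+\phi(v_{32},w_{31})\phi(v_{12},w_{12})=0\,.
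\end{equation}

The rest is needed only for Theorem \ref{th2}. In the elliptic case
$\vth(t+1)=-\vth(t)$ and $\vth(t+\tau)=-e^{-\pi\imath(\tau+2t)}\vth(t)$, so
$\phi(\lambda,t)$ has multipliers $1$ and $e^{-2\pi\imath\lambda}$ in $t$. For
an entire function $F$
\begin{equation}\label{liouv}
F(t+1)=e^{2\pi\imath\mu}F(t)\,,\quad F(t+\tau)=e^{-2\pi\imath\lambda}F(t)\,,\quad
\lambda+\mu\tau\notin\Gamma\quad\Longrightarrow\quad F=0\,,
\end{equation}
as one sees from the Fourier series of $e^{-2\pi\imath\mu t}F(t)$.

Finally, a basis of ${\rm Mat}(N,\mC)$ is formed by the matrices
\begin{equation}\label{T}
T_\alpha=e^{\pi\imath\alpha_1\alpha_2/N}Q^{\alpha_1}\Lambda^{\alpha_2}\,,\qquad
Qe_k=e^{2\pi\imath k/N}e_k\,,\quad \Lambda e_k=e_{k-1}\quad(k\ {\rm mod}\ N)
\end{equation}
with $0\le\alpha_1,\alpha_2<N$. They satisfy
\begin{equation}\label{TT}
Q^{-1}T_\alpha Q=e^{2\pi\imath\alpha_2/N}T_\alpha\,,\qquad
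\Lambda^{-1}T_\alpha\Lambda=e^{-2\pi\imath\alpha_1/N}T_\alpha\,,\qquad
P_{12}=\frac1N\sum_\alpha T_\alpha\ox T_{-\alpha}\,.
\end{equation}

\end{document}
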